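\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\mmmm}{\mathfrak{m}}
\newcommand{\pppp}{\mathfrak{p}}
\newcommand{\define}{\mathrel{:=}}
\newcommand{\gor}{Gorenstein}
\newcommand{\agor}{almost Gorenstein}
\newcommand{\Agor}{Almost Gorenstein}
\newcommand{\cm}{Cohen-Macaulay}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Agor\ Ehrhart rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

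\maketitle

\begin{abstract}
We give a criterion for the Ehrhart ring of an arbitrary lattice polytope to be \agor.
For compressed polytopes, smooth polytopes of dimension at least 3, stable set polytopes of
h-perfect graphs and normal edge polytopes, we show that it reduces to the following condition:
the facets at lattice distance at least 2 from an interior lattice point of least degree
of the cone are pairwise non-adjacent unimodular simplices.
The case of order polytopes is that of Hibi rings.
\\
Keywords: \agor, Ehrhart ring, Hibi ring, compressed polytope, stable set polytope, edge ring
\\
MSC: 13H10, 52B20, 13F65, 05C17
\end{abstract}

\section{Introduction}

\Agor\ rings form a class between \gor\ rings and \cm\ rings.
They were introduced in dimension one by Barucci and Fr\"oberg \cite{bf} and by
Goto, Matsuoka and Phuong \cite{gmp}.
Goto, Takahashi and Taniguchi \cite{gtt} then gave a definition for local and graded rings of
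any dimension, and Higashitani \cite{hig} expressed it, for standard graded domains,
as an equation between the \cm\ type and the $h$-vector.

For the toric rings of combinatorics, the property has been decided one family at a time.
Miyazaki determined the \agor\ Hibi rings \cite{miy1} and proved that the Ehrhart ring of the
stable set polytope of a cycle is \agor\ \cite{miy2}.
Higashitani and Matsushita \cite{him} treated the edge rings of complete multipartite graphs,
and Matsushita and Miyashita \cite{mm} treated certain clique sums and joins of graphs.
Recently Hatasa and Matsushita \cite{hm} determined the bipartite graphs with \agor\ edge rings.
For simplicial semigroups, and hence for lattice simplices, there are criteria by
Herzog, Jafari and Stamate \cite{hjs} and by Eto, Matsuoka, Numata and Watanabe \cite{emnw}.

In this paper, we treat all lattice polytopes.
Let $P$ be a lattice polytope of dimension $d-1$ placed in degree 1, $\sigma$ the cone over $P$
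and $R$ the Ehrhart ring of $P$.
Fix any lattice point $v$ of least degree in the interior of $\sigma$.
For a facet $F$, let $\ell_F$ be its primitive linear form, and call $F$ \emph{high} if
$\ell_F(v)\geq 2$. The ring $R$ is \gor\ exactly when no facet is high.
We prove the following.
\begin{enumerate}
\item
\label{item:int general}
$R$ is \agor\ if and only if no two distinct lattice points of the form
$$
tv+\lambda_1q_1+\cdots+\lambda_{d-1}q_{d-1}\qquad(0<t<1,\ 0\leq\lambda_j\leq1)
$$
differ by an element of $\sigma$. Here $\{q_1,\ldots,q_{d-1}\}$ runs over the maximal simplices
of any one lattice triangulation of the boundary of $P$.
\item
\label{item:int simplex}
In each of the following cases, $R$ is \agor\ if and only if the high facets are pairwise
non-adjacent unimodular simplices.
\begin{enumerate}
\item
\label{item:int width}
$\ell_F<2\ell_F(v)$ on $P$ for every facet $F$. This holds for every compressed polytope.
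\item
\label{item:int smooth}
$P$ is smooth and $\dim P\geq3$.
\item
$P$ is the stable set polytope of an h-perfect graph.
\item
$P$ is the edge polytope of a connected graph with normal edge ring.
\end{enumerate}
\end{enumerate}
See Theorems \ref{thm:general}, \ref{thm:simplex}, \ref{thm:stable} and \ref{thm:edge}.

Order polytopes, chain polytopes, stable set polytopes of perfect graphs and edge polytopes of
bipartite graphs are compressed. Thus the rings classified in \cite{miy1} and \cite{hm}
all fall under case (a), and the two classifications describe the same geometric condition.
The strict inequality in (a) cannot be replaced by a weak one, and the bound on the dimension
in (b) cannot be lowered.
For general $P$, both implications of \ref{item:int simplex} fail
(Examples \ref{ex:sharp} and \ref{ex:not sufficient}).
In that generality we obtain the finite test \ref{item:int general}, but not a list of the
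possible shapes of the high facets.

In Section \ref{sec:prel}, we fix notation and compute a multiplicity.
We prove \ref{item:int general} in Section \ref{sec:general} and draw two necessary conditions from it.
Cases (a) and (b) are proved in Section \ref{sec:simplex}.
Section \ref{sec:stable} treats h-perfect graphs and translates the condition into graph theory,
and Section \ref{sec:edge} treats edge rings.

\section{Preliminaries}
\label{sec:prel}

Let $k$ be a field, $M$ a lattice of rank $d\geq2$ and $\deg\colon M\to\ZZZ$ a surjective linear form.
We call the elements of $M$ lattice points.
Let $P$ be a lattice polytope of dimension $d-1$ in the hyperplane $\deg=1$ of $M\otimes\RRR$.
Set $\sigma\define\RRR_{\geq0}P$ and let $\sigma^\circ$ be its interior.
The Ehrhart ring of $P$ is
$$
R\define\bigoplus_{u\in\sigma\cap M}kT^u,\qquad \deg T^u=\deg u.
$$
It is a finite module over $k[R_1]$, but we do not assume that $R=k[R_1]$.
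We set $\mmmm\define\bigoplus_{n>0}R_n$.
The following is due to Hochster, Danilov and Stanley.

\begin{fact}[{\cite[Theorem 6.3.5]{bh}}]
$R$ is a normal \cm\ domain of dimension $d$, and its graded canonical module is
$K_R=\bigoplus_{u\in\sigma^\circ\cap M}kT^u$.
\end{fact}

We say that $u\in\sigma^\circ\cap M$ is \emph{minimal} if $u-z\notin\sigma^\circ$ for every
non-zero $z\in\sigma\cap M$.
The monomials of the minimal points form a minimal generating system of $K_R$, so their number is
the \cm\ type $\type R$.
Throughout the paper, we fix a point $v\in\sigma^\circ\cap M$ of least degree and set
$c\define\deg v$ and $s\define d-c$.
Then $v$ is minimal, $-c$ is the $a$-invariant of $R$ and $s$ is the degree of its $h$-polynomial.

For a finitely generated graded $R$-module $N$, let $\mu(N)$ be its minimal number of generators and
$e(N)$ its multiplicity with respect to $\mmmm$.

\begin{definition}[\cite{gtt}]
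$R$ is \emph{\agor} if there is an exact sequence
$0\to R\to K_R(c)\to C\to0$ of graded modules and maps of degree 0 with $C=0$ or $\mu(C)=e(C)$.
\end{definition}

Next we fix terminology on facets.
For a facet $F$ of $P$, let $\ell_F\colon M\to\ZZZ$ be the surjective linear form which vanishes on
$F$ and is non-negative on $P$, and let $M_F\subset M$ be its kernel.
We set $h_F\define\ell_F(v)$ and say that $F$ is \emph{high} if $h_F\geq2$.
Two facets are \emph{adjacent} if their cones meet in dimension $d-2$.

A \emph{cell} of $F$ is a set $\tau$ of $d-1$ linearly independent lattice points of $F$.
The index in $M_F$ of the group generated by $\tau$ is denoted by $\vol\tau$, and $\tau$ is
\emph{unimodular} if $\vol\tau=1$.
We say that $F$ is a \emph{unimodular simplex} if it is the convex hull of a unimodular cell.
In this case $F$ has no other cell.

By a \emph{triangulation} we mean a triangulation of the boundary of $P$ whose vertices are
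lattice points, and we identify it with its set $\Delta$ of cells.
The volumes of the cells of $\Delta$ in $F$ add up to the normalized volume $\vol F$.
If $\tau\in\Delta$ and $q\in\tau$, then $\tau\setminus\{q\}$ is contained in exactly one other
cell of $\Delta$.
Every cell $\tau$ belongs to some triangulation: lift $\tau$ to height 0 and the other lattice points
of $P$ to generic positive heights, and restrict the resulting regular triangulation of $P$ to the boundary.

We set
$$
\varepsilon\define\sum_F(h_F-1)\vol F,
$$
where $F$ runs over the facets of $P$.
The next lemma is the form for polytopes of the numerical criterion in
\cite[Corollary 2.7]{hig}; see also \cite[Section 2]{mm}.

\begin{lemma}
\label{lem:numerical}
$R$ is \agor\ if and only if $\type R=1+\varepsilon$.
\end{lemma}
\begin{proof}
Let $f$ be a non-zero element of $K_R$ of degree $c$ and set $C=K_R/fR$.
Since $f\notin\mmmm K_R$, we have $\mu(C)=\type R-1$.
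If $\varepsilon=0$, then $K_R=T^vR$ and the assertion is clear.
Assume that $\varepsilon>0$.

Since $C$ is finite over $k[R_1]$, there are $n_0$ and $n_1$ with
$C_{\geq n+n_1}\subset\mmmm^nC\subset C_{\geq n+n_0}$ for all $n$.
Thus $e(C)$ is the multiplicity given by the Hilbert function of $C$, which does not depend on $f$.
So we may take $f=T^v$.
The primes of height one containing $T^v$ are the monomial primes $\pppp_F$ of the facets.
The ring $R_{\pppp_F}$ is a discrete valuation ring in which $T^u$ has value $\ell_F(u)$,
and $K_R=\bigcap_F\pppp_F$.
Therefore $C_{\pppp_F}$ has length $h_F-1$.
Since $R/\pppp_F$ is the Ehrhart ring of $F$, it has multiplicity $\vol F$.
The associativity formula now gives $e(C)=\varepsilon$.
\end{proof}

\section{A criterion for an Ehrhart ring to be \agor}
\label{sec:general}

In this section, $P$ is arbitrary.
For a cell $\tau=\{q_1,\ldots,q_{d-1}\}$ and a triangulation $\Delta$, we set
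$$
B(\tau)\define M\cap\Bigl\{tv+\sum_{j}\lambda_jq_j\Bigm| 0<t<1,\ 0\leq\lambda_j\leq1\Bigr\},
\qquad
B(\Delta)\define\bigcup_{\tau\in\Delta}B(\tau).
$$
If $\tau\subset F$ and $u\in B(\tau)$, then $t=\ell_F(u)/h_F$.
So $B(\tau)$ is empty unless $F$ is high.

\begin{thm}
\label{thm:general}
Let $\Delta$ be any triangulation. Then the following conditions are equivalent.
\begin{enumerate}
\item
\label{item:agor}
$R$ is \agor.
\item
\label{item:minimal}
Every point of $B(\Delta)$ is minimal.
\item
\label{item:antichain}
$u-u'\notin\sigma$ for any two distinct points $u$, $u'$ of $B(\Delta)$.
\end{enumerate}
If they hold, then $B(\Delta)$ is the set of minimal points other than $v$,
and $0<\lambda_j<1$ for every $j$ and every point of every $B(\tau)$.
\end{thm}

For the proof and for later use, we replace the segment from $0$ to $v$ by a broken line. Set
$$
\Pi\define\sigma^\circ\cap(v-\sigma^\circ).
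$$
Take $\beta\in\Pi$ and let $\gamma$ be the broken line from $0$ through $\beta$ to $v$.
Each $\ell_F$ increases strictly from $0$ to $h_F$ along $\gamma$.
For an integer $i$ with $0<i<h_F$, let $\gamma_{F,i}$ be the point of $\gamma$ at which $\ell_F=i$.
For a cell $\tau=\{q_1,\ldots,q_{d-1}\}$ of $F$, set
$$
A(\tau,i)\define M\cap\Bigl\{\gamma_{F,i}+\sum_j\lambda_jq_j\Bigm|0\leq\lambda_j<1\Bigr\}.
$$
This is a subset of $\sigma^\circ\setminus(v+\sigma)$.

\begin{lemma}
\label{lem:count}
Let $\tau$ run over a triangulation $\Delta$.
\begin{enumerate}
\item
\label{item:size}
$\#A(\tau,i)=\vol\tau$, and these numbers add up to $\varepsilon$.
\item
\label{item:cover}
Every lattice point of $\sigma^\circ\setminus(v+\sigma)$ lies in $u+\sigma$ for some point $u$ of some
$A(\tau,i)$.
In particular, every minimal point other than $v$ lies in some $A(\tau,i)$.
\item
\label{item:equality}
$R$ is \agor\ if and only if the sets $A(\tau,i)$ are pairwise disjoint and consist of minimal points.
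\item
\label{item:positive}
If $R$ is \agor, then $\lambda_j>0$ for every $j$ and every point of every $A(\tau,i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lattice points with $\ell_F=i$ form a coset of $M_F$, and the half-open parallelepiped is a
fundamental domain in the hyperplane $\ell_F=i$ for the group generated by $\tau$.
This proves \ref{item:size}.

Let $u'$ be a lattice point of $\sigma^\circ\setminus(v+\sigma)$, and let $x$ be the last point of
$\gamma$ with $u'-x\in\sigma$.
Then $x\neq0$, $x\neq v$ and $u'-x$ lies on the boundary of $\sigma$.
Hence $u'-x$ is a non-negative combination of some $\tau\in\Delta$, say $\tau\subset F$.
Since $\ell_F(x)=\ell_F(u')$ is an integer $i$ with $0<i<h_F$, we have $x=\gamma_{F,i}$.
Removing the integer parts of the coefficients, we get a point $u\in A(\tau,i)$ with
$u'-u\in\sigma$.
This proves \ref{item:cover}.
Assertion \ref{item:equality} follows from \ref{item:size}, \ref{item:cover} and
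Lemma \ref{lem:numerical}.

Suppose that $u\in A(\tau,i)$ has $\lambda_j=0$.
Let $\tau'\in\Delta$ be the other cell containing $\tau\setminus\{q_j\}$, and $F'$ its facet.
Then $i'\define\ell_{F'}(\gamma_{F,i})=\ell_{F'}(u)$ is an integer with $0<i'<h_{F'}$.
Thus $\gamma_{F,i}=\gamma_{F',i'}$ and $u\in A(\tau',i')$.
By \ref{item:equality}, $R$ is not \agor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We take $\beta=v/2$. Then $\gamma_{F,i}=(i/h_F)v$ and $A(\tau,i)\subset B(\tau)$.

Assume \ref{item:agor}.
If a point of $B(\tau)$ had some $\lambda_j=1$, then by subtracting all such $q_j$ we would get a point
of some $A(\tau,i)$ with a zero coefficient.
Thus Lemma \ref{lem:count} shows that $0<\lambda_j<1$ always holds and that
$B(\Delta)=\bigcup A(\tau,i)$ is the set of minimal points other than $v$.
This proves \ref{item:minimal}.
It also proves the last assertion, since every cell belongs to a triangulation.

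It is clear that \ref{item:minimal} implies \ref{item:antichain}.
Assume \ref{item:antichain} and let $u=tv+\sum\lambda_jq_j\in A(\tau,i)$.
If $\lambda_j=0$, then $u+q_j\in B(\tau)$, which is excluded.
So $u-tv$ lies in the relative interior of the cone over $\tau$.
Further $t=\min_G\ell_G(u)/h_G$, where $G$ runs over the facets.
Hence $u$ determines $t$, $\tau$ and $i$, and the sets $A(\tau,i)$ are pairwise disjoint.
Suppose that $u-z\in\sigma^\circ$ for a non-zero $z\in\sigma\cap M$.
Since $u-z\notin v+\sigma$, Lemma \ref{lem:count} \ref{item:cover} gives $u'\in B(\Delta)$ with
$u-z-u'\in\sigma$.
Then $u-u'$ is a non-zero element of $\sigma$, a contradiction.
Thus $u$ is minimal, and \ref{item:agor} follows from Lemma \ref{lem:count} \ref{item:equality}.
\end{proof}

\begin{remark}
Counting lattice points in parallelepipeds over a triangulation of the boundary is a standard
method of Ehrhart theory; see for example \cite{stap}.
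For a single $F$ and $i$, the count in Lemma \ref{lem:count} is the one by which
Beukers \cite{beu} bounds the number of ``apexpoints'' of an $A$-hypergeometric system by its volume.
\end{remark}

We now draw two necessary conditions.

\begin{cor}
\label{cor:hollow}
Suppose that $R$ is \agor.
Let $L$ be the real span of $d-2$ linearly independent lattice points of a facet.
Then $\Pi\cap(M+L)=\emptyset$.
\end{cor}
\begin{proof}
Extend these points to a cell $\tau$ of the facet $F$, and take a triangulation containing $\tau$.
Suppose that $\beta\in\Pi\cap(M+L)$, and use the broken line through $\beta$.
Then $\beta=\gamma_{F,i}$ for some $i$, and $A(\tau,i)$ has a point in $\beta+L$.
This contradicts Lemma \ref{lem:count} \ref{item:positive}.
\end{proof}

\begin{cor}
\label{cor:one}
Suppose that $R$ is \agor, and let $\tau=\{q_1,\ldots,q_{d-1}\}$ be a unimodular cell of a high facet $F$.
If $r=\sum r_jq_j$ is a lattice point of $F$ and $r\notin\tau$, then $r_j\neq1$ for every $j$.
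\end{cor}
\begin{proof}
The $r_j$ are integers with sum 1, so one of them is negative.
Set $a=\max_jr_j$ and $b=\max_j(-r_j)\geq1$, and take $l$ with $r_l=-b$.
We first show that $a>b$.

Set $h=h_F$ and write $v=hp+\sum\alpha_jq_j$ with $p\in M$ and $\alpha_j\in\ZZZ$.
For $0<i<h$, there is a point $u=(i/h)v+\sum\lambda_jq_j$ in $B(\tau)$, and
$\lambda_j\equiv-i\alpha_j/h$ modulo $\ZZZ$.
By Theorem \ref{thm:general}, $u$ is minimal and $1/h\leq\lambda_j\leq1-1/h$.
In particular, $\alpha_l$ is prime to $h$, and we can choose $i$ so that $\lambda_l=1-1/h$.
Then
$$
u-q_l=\frac ihv+\frac1{bh}r+\sum_{j\neq l}\Bigl(\lambda_j-\frac{r_j}{bh}\Bigr)q_j.
$$
If $a\leq b$, then the right hand side lies in $\sigma^\circ$, contrary to the minimality of $u$.
Thus $a>b$.

Now suppose that $r_1=1$.
Then $\{r,q_2,\ldots,q_{d-1}\}$ is a unimodular cell, and $q_1=r-\sum_{j\geq2}r_jq_j$.
The largest of these coefficients is $b$. The smallest is $-a$, since $a\geq2$.
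The inequality just proved, applied to the new cell and $q_1$, gives $b>a$, a contradiction.
\end{proof}

\section{A criterion in terms of the shapes of the facets}
\label{sec:simplex}

Recall that $P$ is \emph{compressed} if $\ell_F\leq1$ on $P$ for every facet $F$ (see \cite{sul}).
It is \emph{smooth} if each vertex, together with the nearest lattice points on the edges through it,
forms a basis of $M$. Faces of a smooth polytope are smooth.

\begin{thm}
\label{thm:simplex}
Assume one of the following.
\begin{enumerate}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\item
\label{item:width}
$\ell_F(q)<2h_F$ for every facet $F$ and every $q\in P$; for example, $P$ is compressed.
\item
\label{item:smooth}
$P$ is smooth and $\dim P\geq3$.
\end{enumerate}
Then $R$ is \agor\ if and only if the high facets of $P$ are pairwise non-adjacent unimodular simplices.
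\end{thm}

We prepare two lemmas, which assume neither \ref{item:width} nor \ref{item:smooth}.
If a facet $F$ is a unimodular simplex with vertex set $\tau=\{q_1,\ldots,q_{d-1}\}$, we denote by
$G_j$ the facet adjacent to $F$ which contains $\tau\setminus\{q_j\}$.
The forms $\ell_F,\ell_{G_1},\ldots,\ell_{G_{d-1}}$ are linearly independent, and we define
$w_F\in M\otimes\RRR$ by
$$
\ell_F(w_F)=-1,\qquad\ell_{G_j}(w_F)=0\quad(1\leq j\leq d-1).
$$

\begin{lemma}
\label{lem:sufficient}
Let $F$ be a high facet which is a unimodular simplex, and suppose that
$h_{G_j}=\ell_{G_j}(q_j)=1$ for every $j$.
Then
$$
B(\tau)=\{v+nw_F\mid n=1,\ldots,h_F-1\},
$$
all these points are minimal, and $h_F\deg w_F=s-1$.
In particular, if every high facet is of this kind, then $R$ is \agor.
\end{lemma}
\begin{proof}
For $u=tv+\sum\lambda_jq_j\in B(\tau)$, the integer $\ell_{G_j}(u)=t+\lambda_j$ must be 1.
Thus $u=v+(h_F-\ell_F(u))w_F$, and $\ell_F(u)$ takes each of the values $1,\ldots,h_F-1$.
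Since $v$ has least degree in $\sigma^\circ\cap M$, we see that $\deg w_F\geq0$.

Suppose that $z\in\sigma\cap M$ and $u-z\in\sigma^\circ$.
Then $\ell_{G_j}(z)=0$ for every $j$, so $z=-\ell_F(z)w_F$.
Hence $\deg z\leq0$ and $z=0$. Thus $u$ is minimal.

Evaluating both sides on $\tau$ and $w_F$, we see that
$\deg=\sum_j\ell_{G_j}-(\deg w_F)\ell_F$.
At $v$, this reads $c=d-1-h_F\deg w_F$.
The last assertion follows from Theorem \ref{thm:general}.
\end{proof}

The points $v+nw_F$ generalize the generators constructed for Hibi rings in \cite{miy1} and for
bipartite graphs in \cite{hm}.

\begin{lemma}
\label{lem:adjacent}
Suppose that $R$ is \agor.
Let $F$ and $G$ be adjacent high facets with $h_F\leq h_G$, and let $L$ be the real span of $F\cap G$.
Suppose that $G$ is a unimodular simplex whose vertex $y\notin F$ satisfies $\ell_F(y)<2h_F$.
Then there is an integer $i$, prime to $h_G$, such that
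$$
2\leq i<h_G,\qquad (iv-y)/h_G\in M+L,\qquad iv-y\notin\sigma^\circ.
$$
\end{lemma}
\begin{proof}
Take $p\in M$ with $\ell_G(p)=1$. Then $v\equiv h_Gp+\alpha y$ modulo $L$ for some $\alpha\in\ZZZ$.
By Corollary \ref{cor:hollow}, $(i/h_G)v\notin M+L$ for $0<i<h_G$, so $\alpha$ is prime to $h_G$.
Choose $i$ in this range with $i\alpha\equiv1$ modulo $h_G$, and set $\beta=(iv-y)/h_G$.
Then $\beta\in M+L$ and $v-\beta\in\sigma^\circ$.
Hence $\beta\notin\sigma^\circ$ by Corollary \ref{cor:hollow}.

It remains to exclude $i=1$. In that case, take $p'\in M$ with $p'\equiv\beta$ modulo $L$.
Then $\ell_G(p')=1$, and $\ell_F(p')=(h_F-\ell_F(y))/h_G$ is an integer.
Since $|h_F-\ell_F(y)|<h_F\leq h_G$, we get $\ell_F(p')=0$ and $\ell_F(y)=h_F$.
The vertices of $G$ and $p'$ form a basis of $M$, on which $\ell_F$ takes only the values $0$ and $h_F$.
This contradicts the surjectivity of $\ell_F$.
\end{proof}

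\begin{proof}[Proof of Theorem \ref{thm:simplex}]
We begin with the ``if'' part.
Let $F$ be a high facet. Then $h_{G_j}=1$ for every $j$.
In case \ref{item:width}, we have $0<\ell_{G_j}(q_j)<2$.
In case \ref{item:smooth}, consider the basis of $M$ at a vertex $q_l$ with $l\neq j$.
It contains $q_j$, and its other members lie in $G_j$.
So $\ell_{G_j}(q_j)=1$ in both cases, and Lemma \ref{lem:sufficient} applies.

For the ``only if'' part, suppose that $R$ is \agor\ and let $F$ be a high facet.

\medskip
\noindent\emph{Case \ref{item:width}.}
There is $\rho>1/2$ such that $v-\rho q\in\sigma^\circ$ for every $q\in P$.
Set $t=1/h_F$ and, for lattice points $q$, $q'$ of $F$,
$$
\beta(q,q')\define t(v-\rho q')+(1-t)\rho q.
$$
This point lies in $\Pi$, since $v-\beta(q,q')=(1-t)(v-\rho q)+t\rho q'$.
Further $\ell_F(\beta(q,q'))=1$ and $\beta(q,q')-\beta(q',q)=\rho(q-q')$.

We show that $F$ is a unimodular simplex. This is clear if $d=2$, so let $d\geq3$.
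Take a cell $\{q_1,\ldots,q_{d-1}\}$ of $F$, and let $L_j$ be the real span of the $q_l$ with $l\neq j$.
Choose a linear form $W_j\colon M\to\ZZZ$ which vanishes on $L_j$ and satisfies $W_j(M_F)=\ZZZ$ and
$W_j(q_j)>0$.
A point at which both $\ell_F$ and $W_j$ are integers lies in $M+L_j$.
So, by Corollary \ref{cor:hollow}, $W_j$ takes no integer value on the segment from $\beta(q,q')$ to
$\beta(q',q)$.
Since $\rho>1/2$, it follows that
$$
|W_j(q)-W_j(q')|\leq1
$$
for all lattice points $q$, $q'$ of $F$.
Hence $W_j(q_j)=1$ and $W_j\geq0$ on $F$, for every $j$.
Therefore the cell is unimodular and $F$ is its convex hull.

Since $iv-y\in\sigma^\circ$ for all $y\in P$ and $i\geq2$, Lemma \ref{lem:adjacent} shows that no two
high facets are adjacent.

\medskip
\noindent\emph{Case \ref{item:smooth}.}
We first consider a smooth polygon $Q$ which does not contain $(1,1)$ and has edges from $(0,0)$ along
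both positive axes of $\ZZZ^2$. Let $(a,0)$ be its other vertex on the first axis.
By smoothness, the next edge passes through a point $(b,1)$ with $b\in\ZZZ$ and $b\geq0$.
As $(0,1)\in Q$ and $(1,1)\notin Q$, we have $b=0$.
Thus $Q$ has the vertices $(0,0)$, $(a,0)$ and $(0,1)$, and smoothness at $(0,1)$ gives $a=1$.

Let $q_1$ be a vertex of $F$ and $q_2,\ldots,q_{d-1}$ the nearest lattice points on the edges of $F$
through $q_1$.
They form a unimodular cell.
By Corollary \ref{cor:one}, $q_j+q_l-q_1\notin F$ for $2\leq j<l$.
So the 2-dimensional face containing $q_1$, $q_j$ and $q_l$ is the triangle with these vertices.
Since $d\geq4$, we see that $q_1,\ldots,q_{d-1}$ are vertices of $F$ and any two are joined by an edge.
Each vertex of $F$ is on only $d-2$ edges of $F$, and the graph of $F$ is connected.
Hence $F$ is a unimodular simplex.

Suppose that a high facet $G$ is adjacent to $F$.
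Let $r_1,\ldots,r_{d-2}$ be the common vertices, and let $x\in F$ and $y\in G$ be the remaining ones.
The edges of $P$ through $r_1$ end at $r_2,\ldots,r_{d-2},x,y$.
So $r_1,\ldots,r_{d-2},x,y$ is a basis of $M$, and all coordinates except possibly that of $r_1$ are
non-negative on $P$.
The same holds with $r_2$ in place of $r_1$.
Thus $P$ is the convex hull of this basis and $v$ is its sum.
Then no facet is high, a contradiction.
\end{proof}

By Theorem \ref{thm:general} and Lemma \ref{lem:sufficient}, we also obtain the generators of $K_R$.

\begin{cor}
\label{cor:type}
In the situation of Theorem \ref{thm:simplex}, suppose that $R$ is \agor.
Then $\type R=1+\sum_F(h_F-1)$, and $h_F$ divides $s-1$ for every facet $F$.
Besides $T^v$, the module $K_R$ has one minimal generator of degree $c+n(s-1)/h_F$ for each high facet $F$
and each $n=1,\ldots,h_F-1$.
\end{cor}

\begin{remark}
Let $Q$ be a finite poset with least element $x_0$, and let $Q^+$ be obtained by adding a greatest
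element $\infty$.
The Hibi ring of $Q$ \cite{hib} is the Ehrhart ring whose cone consists of the order reversing
functions $\nu$ on $Q^+$ with $\nu(\infty)=0$, where $\deg\nu=\nu(x_0)$.
The facets correspond to the covering relations $x\lessdot y$ of $Q^+$ and have the forms
$\nu(x)-\nu(y)$ (see \cite{sta}). We may take $v(x)=\rank[x,\infty]$.
Such a facet is high if and only if $\rank[x,\infty]\geq\rank[y,\infty]+2$, and it is a simplex if and
only if $Q^+$ becomes a chain when $x$ and $y$ are identified.
This accounts for the shapes found in \cite{miy1}.
In the non-level case, for instance, the high facets are the one or two covering relations from the
bottom of one chain to the top of the other.
\end{remark}

The following examples show the limits of Theorem \ref{thm:simplex}.

\begin{example}
\label{ex:sharp}
Let $P$ be the triangle with vertices $(0,0,1)$, $(2,0,1)$ and $(0,2,1)$, where $\deg$ is the last
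coordinate, and take $v=(1,1,2)$.
Then $P$ is smooth and $\ell_F\leq2\leq2h_F$ on $P$ for every $F$.
The only high facet is the edge opposite to $(0,0,1)$, and it has volume 2.
Nevertheless $R$ is \agor, since $B(\Delta)=\{(2,1,2),(1,2,2)\}$ if $\Delta$ uses all lattice points.
Thus the inequalities in \ref{item:width} and \ref{item:smooth} are both sharp.
\end{example}

\begin{example}
\label{ex:not sufficient}
Let $M=\ZZZ^5$ with basis $e_0,\ldots,e_4$ and $\deg=x_0+\cdots+x_4$, and define $\sigma$ by
$$
x_0\geq0,\qquad 2x_j+x_4\geq0\quad(j=1,2,3),\qquad 0\leq x_4\leq4\deg.
$$
The vertices of $P$ are $e_j$ and $(0,-2,-2,-2,4)+3e_j$ for $0\leq j\leq3$.
We may take $v=(1,-1,-1,-1,3)$.
The only high facet is $x_4=0$, and it is a unimodular simplex.
But $B(\Delta)=\{e_0+e_4,e_0+2e_4\}$ and $e_4\in\sigma$. So $R$ is not \agor.
\end{example}

\section{\Agor\ property of the stable set polytopes of h-perfect graphs}
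\label{sec:stable}

Let $\Gamma$ be a finite simple graph with vertex set $V\neq\emptyset$ and clique number $\omega$.
We take $M=\ZZZ^V\times\ZZZ$ with coordinates $(x,t)$ and $\deg=t$, and write
$x(U)=\sum_{z\in U}x_z$.
For a stable set $S$, let $[S]\in M$ be its characteristic vector placed in degree 1.
The stable set polytope $P$ is the convex hull of the points $[S]$.

Let $U$ be a maximal clique or an odd hole, i.e., a chordless odd cycle of length at least 5.
The maximum stable sets of $U$ have $\alpha(U)$ elements, where $\alpha(U)=1$ for a clique and
$\alpha(U)=(\#U-1)/2$ for a hole.
The graph $\Gamma$ is \emph{h-perfect} if $\sigma$ is defined by $x\geq0$ and the inequalities
$x(U)\leq\alpha(U)t$.
Perfect graphs are h-perfect \cite{chv}, and the chain polytope of a poset is the stable set polytope
of its comparability graph, which is perfect.

For a maximum stable set $S$ of $U$, we set
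$$
Z(S)\define\{z\in V\setminus U\mid z\text{ has no neighbor in }S\}.
$$
We call $U$ \emph{essential} if these sets cover $V\setminus U$. Maximal cliques are essential.
We also set $\eta(U)\define(\omega+1)\alpha(U)-\#U$.
If $\Gamma$ is h-perfect, then we may take $v=(1,\ldots,1,\omega+1)$.
Indeed, this point is interior since $\eta(U)\geq1$ for every $U$, and a maximum clique shows that
every interior lattice point has degree at least $\omega+1$.

\begin{thm}
\label{thm:stable}
Let $\Gamma$ be h-perfect. Then the following conditions are equivalent.
\begin{enumerate}
\item
\label{item:st agor}
$R$ is \agor.
\item
\label{item:st facet}
The high facets of $P$ are pairwise non-adjacent unimodular simplices.
\item
\label{item:st graph}
For every essential $U$ with $\eta(U)\geq2$, the sets $Z(S)$ are pairwise disjoint cliques.
Further, if $U$ is a clique, then each of them is empty or has $\eta(U)$ elements, and if $U$ is a hole,
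then each of them has $\omega-2$ elements.
\end{enumerate}
\end{thm}
\begin{proof}
We first describe the facets. The facets $x_z=0$ are not high.
Let $F_U$ be the face $x(U)=\alpha(U)t$.
Its vertices are the points $[S\cup Y]$, where $S$ is a maximum stable set of $U$ and $Y$ is a stable
subset of $Z(S)$.
If $U$ is not essential, then $F_U$ is properly contained in a facet $x_z=0$.

Suppose that $U$ is essential.
It has $\#U$ maximum stable sets, and the differences of their vectors include the difference of the
unit vectors of any two adjacent vertices of $U$.
So they form a basis of the lattice $\{(x,t)\in\ZZZ^U\times\ZZZ\mid x(U)=\alpha(U)t\}$.
For each $z\in V\setminus U$, choose $S_z$ with $z\in Z(S_z)$.
Then $F_U$ is a facet with $h_{F_U}=\eta(U)$, and the points $[S]$ and $[S_z\cup\{z\}]$ form a
unimodular cell.

If the sets $Z(S)$ are pairwise disjoint cliques, then $F_U$ has no other vertex and is a unimodular simplex.
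Otherwise, we can choose the $S_z$ so that $F_U$ has a further vertex of the form
$$
[S']+[S\cup\{z\}]-[S]\qquad\text{or}\qquad[S\cup\{z\}]+[S\cup\{z'\}]-[S],
$$
where the terms are distinct members of the cell.
Then $F_U$ is not a simplex and, if it is high, $R$ is not \agor\ by Corollary \ref{cor:one}.

Now let $F_U$ be a simplex. We determine the facet adjacent to $F_U$ which omits a given vertex.
For $[S\cup\{z\}]$, it is $x_z=0$.
For $[S]$ with $U$ a clique, $S=\{y\}$ and $Z(S)=\emptyset$, it is $x_y=0$.
In the remaining cases, define
$$
U_S\define
\begin{cases}
(U\setminus S)\cup Z(S)&\text{if $U$ is a clique,}\\
E_S\cup Z(S)&\text{if $U$ is a hole,}
\end{cases}
$$
where $E_S$ is the unique edge of the hole disjoint from $S$.

The set $U_S$ is a clique.
If $U$ is a clique, this follows from the disjointness of the sets $Z(S)$.
If $U$ is a hole and $z\in Z(S)$ were not adjacent to an end $y$ of $E_S$, then we could replace the
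neighbor of $y$ in $S$ by $y$, and get $S'\neq S$ with $z\in Z(S')$.
Every maximum stable set $S'\neq S$ of $U$ meets $U_S$.
So no vertex of $Z(S')$ can be added to the clique $U_S$, and clearly no vertex of $U$ can.
Thus $U_S$ is a maximal clique, and $F_{U_S}$ contains all vertices of $F_U$ except $[S]$.
Hence it is the adjacent facet.
It is not high if and only if $\#U_S=\omega$, that is, $\#Z(S)=\eta(U)$ for a clique and
$\#Z(S)=\omega-2$ for a hole.

This shows that \ref{item:st facet} and \ref{item:st graph} are equivalent.
The form of each adjacent facet takes the value 1 at the omitted vertex, so they imply
\ref{item:st agor} by Lemma \ref{lem:sufficient}.

Assume \ref{item:st agor}. We have seen that the high facets are unimodular simplices.
The forms of the facets are at most 1 on $P$, except for a hole $U$, whose form is at most $\alpha(U)$.
If $\omega\geq3$, then $\eta(U)=(\omega-1)\alpha(U)-1\geq\alpha(U)$ for every hole, and if $\omega=1$,
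then there is no hole.
In these cases \ref{item:st facet} follows from Theorem \ref{thm:simplex} \ref{item:width}.
Let $\omega=2$ and let $F_U$ be high.
If $U$ is a hole, then $U_S$ contains an edge.
If $U$ is a clique, then it is an isolated vertex and $U_S=V\setminus U$ again contains an edge.
So $\#U_S=\omega$ in both cases, and \ref{item:st facet} holds.
\end{proof}

\begin{remark}
For an odd cycle, condition \ref{item:st graph} holds trivially, and we recover the result of \cite{miy2}.
For a new family, take a clique $U=\{y_1,\ldots,y_n\}$ and $n$ further disjoint cliques
$Z_1,\ldots,Z_n$ of size $h\geq2$, and join $Z_i$ to every $y_j$ with $j\neq i$.
This graph is chordal, hence perfect, and $U$ is the only maximal clique which is not maximum.
It satisfies \ref{item:st graph} with $\eta(U)=h$, and $s-1=(n-1)h$.
By Corollary \ref{cor:type}, the generators of $K_R$ have the degrees $c+i(n-1)$ for $0\leq i\leq h-1$.
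\end{remark}

\section{\Agor\ property of normal edge rings}
\label{sec:edge}

Let $\Gamma$ be a connected simple graph on $V$ with at least two edges, and suppose that its edge ring
is normal.
We identify an edge $\{y,z\}$ with the vector $e_y+e_z\in\ZZZ^V$.
Let $M$ be the group generated by the edges, $P$ their convex hull and $\deg$ half the sum of the
coordinates.
Then the edges generate $\sigma\cap M$, and the edge ring is $R$.
In particular, $M_F$ is generated by the edges in $F$, and a facet which is a simplex is unimodular.
We use the following two facts.

\begin{fact}[{\cite[Theorem 1.7]{oh}}]
\label{fac:edge facets}
Every facet of $P$ is defined by a form $x_z$ with $z\in V$, or by a form $x(N(S))-x(S)$, where $S$ is a
stable set and $N(S)$ is the set of its neighbors.
\end{fact}

\begin{fact}[{\cite[Proposition 4.2]{vil}}]
\label{fac:circuit}
A minimal linearly dependent set of edges is an even cycle, or two odd cycles which have exactly one
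common vertex, or two disjoint odd cycles joined by a path.
\end{fact}

By Fact \ref{fac:edge facets}, we have $\ell_F\leq2$ on $P$ for every facet $F$.
Equality can occur with $h_F=1$, so Theorem \ref{thm:simplex} does not apply.

\begin{thm}
\label{thm:edge}
The edge ring $R$ is \agor\ if and only if the high facets of $P$ are pairwise non-adjacent simplices.
\end{thm}
\begin{proof}
We first prove the ``only if'' part. Let $F$ be a high facet.
In each component of the graph formed by the edges in $F$, take a spanning tree and, if the component is
not bipartite, one more edge closing an odd cycle.
These edges form a unimodular cell $\{q_1,\ldots,q_{d-1}\}$.
Suppose that $F$ contains another edge $r=\sum r_jq_j$.
Then $r-\sum r_jq_j=0$ is the primitive relation of a minimal dependent set.
In each case of Fact \ref{fac:circuit}, both $1$ and $-1$ occur among the coefficients of this relation.
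So $r_j=1$ for some $j$, contrary to Corollary \ref{cor:one}.
Thus $F$ is a simplex.

Suppose that high facets $F$ and $G$ with $h_F\leq h_G$ are adjacent.
Let $x$ and $y$ be the vertices of $F$ and $G$ outside $F\cap G$, and apply Lemma \ref{lem:adjacent}.
Since $3v-y\in\sigma^\circ$, we have $i=2$.
So $h_G$ is odd and divides $2h_F-\ell_F(y)$.
It follows that $h_G=2h_F-1$ and $\ell_F(y)=1$.
Then the vertices of $F$ and $y$ form a basis of $M$, and $\ell_G(x)=1$.
For $t$ slightly smaller than $2/h_G$, set
$$
\beta=tv-(th_F-1)y+(2-th_G)x.
$$
We have $0<th_F-1<t/2$ and $0<2-th_G<(1-t)/2$. Hence $\beta\in\Pi$.
But $\ell_F(\beta)=1$ and $\ell_G(\beta)=2$, so $\beta\in M+L$.
This contradicts Corollary \ref{cor:hollow}.

\medskip

Next we prove the ``if'' part.
Let $F$ be a high facet, and use the notation $\tau$, $q_j$, $G_j$ and $w_F$ of Section \ref{sec:simplex}.
By Theorem \ref{thm:general}, it is enough to show that every point of $B(\tau)$ is minimal.
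Set $m_j=\ell_{G_j}(q_j)\in\{1,2\}$ and $J=\{j\mid m_j=2\}$.
By Lemma \ref{lem:sufficient}, we may assume that $J\neq\emptyset$.

For $j\in J$, the form $\ell_{G_j}$ is even on $M_F$, so $\ell_{G_j}\equiv\ell_F$ modulo 2.
Since $h_{G_j}=1$, we see that $h\define h_F$ is odd and $h\geq3$.
Every $u=tv+\sum\lambda_jq_j\in B(\tau)$ satisfies
$$
1\leq\ell_{G_j}(u)=t+m_j\lambda_j\leq m_j,
$$
because $\ell_{G_j}(u)$ is an integer.
By parity, the point of $B(\tau)$ with $\ell_F=h-2$ is $v+2w_F$. Hence $\deg w_F\geq0$.

Suppose that $u\in B(\tau)$ is not minimal. Then $u-p\in\sigma^\circ$ for some edge $p$, and
$\ell_{G_j}(p)\leq m_j-1$ for every $j$.
These values are not all zero, for otherwise $p=-\ell_F(p)w_F$ would have non-positive degree.
By parity, $\ell_F(p)=1$ and $\ell_{G_j}(p)=m_j-1$ for every $j$.
Let $\xi_1,\ldots,\xi_{d-1},\ell_F$ be the coordinates with respect to the basis
$q_1,\ldots,q_{d-1},p$ of $M$. Then
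$$
\ell_{G_j}=\xi_j\quad(j\notin J),\qquad\ell_{G_j}=2\xi_j+\ell_F\quad(j\in J).
$$
Therefore every $\xi_j$ is non-negative on the edges with $\ell_F\leq1$.
On the edges with $\ell_F=2$, we have $\xi_j\geq0$ for $j\notin J$ and $\xi_j\geq-1$ for $j\in J$.

There is an edge with $\ell_F=2$: by parity, any vertex of $G_j$ outside $F$ with $j\in J$ is one.
By Fact \ref{fac:edge facets}, it follows that $\ell_F=x(N(S))-x(S)$ for a stable set $S$.
Set $Y=V\setminus(S\cup N(S))$.
The edges with $\ell_F=2$ lie inside $N(S)$, the edge $p$ joins $N(S)$ to a vertex $z\in Y$, and each
$q_j$ lies inside $Y$ or is disjoint from $Y$.
Let $r$ be an edge with $\ell_F(r)=2$.
Projecting $r=2p+\sum\xi_j(r)q_j$ to $\ZZZ^Y$, we get
$$
\sum_{q_j\subset Y}\xi_j(r)q_j=-2e_z.
$$
So the coefficients in this sum do not depend on $r$.
Some edge $q_l$ at $z$ has $\xi_l(r)<0$, which forces $l\in J$ and $\xi_l(r)=-1$.
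At the other end of $q_l$, some edge $q_j\subset Y$ has $\xi_j(r)\geq1$.
Thus $\xi_j+\xi_l$ is a non-zero form which is non-negative on every edge, and so it is positive at $v$.
On the other hand,
$$
\xi_j(v)+\xi_l(v)\leq1+\frac{1-h}2\leq0.
$$
This contradiction completes the proof.
\end{proof}

\begin{remark}
For 2-connected bipartite graphs, \cite[Theorem 1.1]{hm} describes the \agor\ property directly in terms
of the graph. We have not turned Theorem \ref{thm:edge} into such a description for non-bipartite graphs.
\end{remark}

\end{document}
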